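\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\fit}{Fit}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\h}{H^1}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Chebotarev invariant and character degrees]{The Chebotarev invariant of a finite group:\\ sharp bounds from the largest character degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chebotarev invariant $C(G)$ is the mean number of random elements needed to generate a finite group $G$ invariably. Lucchini proved that $C(G)=O(\sqrt{|G|})$. We show that $C(G)$ is controlled by the largest irreducible character degree $b$ of $G$, which is at most $\sqrt{|G|}$. Our first bound is $C(G)\leq b\log_{b+1}(|G|/b)+1+o(1)$, where the last term is bounded and tends to zero as $b\to\infty$. It is sharp up to that term whenever $b+1$ is a prime power and $|G|/b$ is a positive power of $b+1$. Our second bound does not involve $|G|$: if $G$ is $d$-generated, then $C(G)\leq db+O(b/\log^2(b+1))$. Here both the main term and the order of the error term are best possible.
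\end{abstract}
\maketitle

\section{Introduction}

Elements $g_1,\dots,g_k$ of a finite group $G$ generate $G$ invariably if they generate it even after each of them has been replaced by an arbitrary conjugate. Suppose that elements of $G$ are drawn uniformly and independently until this happens. The mean number of draws is the Chebotarev invariant $C(G)$, and the probability that $k$ draws suffice is denoted by $P_I(G,k)$. These notions come from Galois theory. Frobenius elements are equidistributed but are known only up to conjugacy, so $C(G)$ models the number of primes that must be inspected in order to recognize a Galois group (see \cite{dixon} and \cite{kz}).

Kowalski and Zywina \cite{kz} computed that $C(\AGL(1,q))\sim q$ and asked whether $C(G)=O(\sqrt{|G|})$ in general. Kantor, Lubotzky and Shalev \cite{kls} came within a factor $\sqrt{\log|G|}$, and Lucchini \cite{luc} settled the question. Lucchini and Tracey \cite{lt} then obtained $C(G)\leq(1+\epsilon)\sqrt{|G|}+c_\epsilon$ for every $\epsilon>0$, and $C(G)\leq\frac53\sqrt{|G|}$ for soluble groups. In \cite{lt2} they studied the groups with $C(G)>\alpha\sqrt{|G|}$ for a fixed $\alpha>0$.

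Let $b(G)$ be the largest degree of an irreducible complex character of $G$, so that $b(G)\leq\sqrt{|G|}$. We show that the square root bound is the extreme case of an inequality which is sharp throughout the range of $b(G)$. Logarithms are natural unless a base is shown.

\begin{thm}\label{order}
There is an absolute constant $c$ such that, if $G$ is a finite group and $b=b(G)$, then
$$C(G)\leq b\,\log_{b+1}\!\left(\frac{|G|}{b}\right)+1+c\,\frac{\log^2(b+1)}{b}.$$
If $b$ is sufficiently large, then $C(G)<b\log_{b+1}(|G|/b)$ unless $G\cong V^\delta\rtimes H$, where $H\leq\GL(V)$ permutes the nonzero vectors of $V$ regularly.
\end{thm}

For example, if $b=|G|^\alpha>1$, then $C(G)\leq(1/\alpha-1)|G|^\alpha+O(1)$. To compare Theorem \ref{order} with the earlier results, put $y=\sqrt{|G|}/b$. The main term is at most $b(1+\log y)\leq\sqrt{|G|}$ if $b\geq7$, and it is $O(\log|G|)$ otherwise. So even in the worst case the term $\epsilon\sqrt{|G|}$ of \cite{lt} disappears.

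The order of $G$ can be removed from the bound altogether. Let $d(G)$ be the least number of generators of $G$, and let $B(k,p)$ be a binomial random variable with $k$ trials and success probability $p$.

\begin{thm}\label{rank}
There is an absolute constant $c$ such that, if $G$ is a finite group, $b=b(G)$ and $d=d(G)$, then
$$C(G)\leq db+\frac{cb}{\log^2(b+1)}$$
and, for every $k$,
$$P_I(G,k)\geq P\big(B(k,1/b)\geq d\big)-\frac{c}{\log^2(b+1)}.$$
\end{thm}

The case $b=1$ of the first inequality is due to Pomerance \cite{pom}, who proved that $C(G)\leq d(G)+2.1184\ldots$ for abelian groups. For soluble groups, the closest earlier result is in \cite[Section 3]{lt}; there $d(G)$ is multiplied by a sum, over the noncentral complemented chief factors $V$ up to isomorphism, of terms of size $|G:C_G(V)|$. Since $C(G)=C(G/\frat(G))$ and $\fit(G)/\frat(G)$ is abelian, the first inequality of Theorem \ref{rank} also holds with $|G:\fit(G)|$ in place of $b$.

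Both theorems are optimal, including their second terms.

\begin{thm}\label{sharp}
\leavevmode
\begin{enumerate}
\item For every prime power $q$ and every $\delta\geq1$, the group $G=\F_q^\delta\rtimes\F_q^\times$ has $b=b(G)=q-1$ and $C(G)\geq b\log_{b+1}(|G|/b)+1$.
\item For all integers $d,b\geq2$ there is a finite group $G$ with $d(G)=d$, $b(G)=b$ and $C(G)>db$.
\item There are a constant $c'>0$ and infinitely many integers $b$ such that, for every $d\geq2$, some finite group $G$ has $d(G)=d$, $b(G)=b$ and $C(G)\geq db+c'b/\log^2b$.
\end{enumerate}
\end{thm}

As in \cite{luc} and \cite{lt}, we sort the maximal subgroups by means of Gasch\"utz's crowns \cite{gas}, and we measure the progress made on an abelian chief factor by the fixed spaces of the elements drawn. The main new step is Proposition \ref{slow}: if these fixed spaces are very small on average, then the module has a regular orbit. (Linear groups in which only boundedly many elements fix a nonzero vector were studied in \cite{lt2}.) Clifford's theorem then shows that a single normal subgroup of index at most $b(G)$ centralizes all such modules. The problem is thus reduced to waiting for elements of that subgroup.

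The classification of the finite simple groups enters through the following results.
\begin{itemize}
\item[(C1)] $|G:\fit(G)|\leq b(G)^4$ for every finite group $G$ \cite[Theorem 4]{chmn}.
\item[(C2)] A finite group $X$ has $O(|X|^{3/2})$ maximal subgroups \cite[Theorem 1.3]{lps}.
\item[(C3)] There is an absolute constant $c_0>0$ such that, in a primitive group of degree $n$ which is not affine, the derangements have density at least $c_0/\log n$ (\cite[Theorem 8.1]{fg}, completed in \cite{fg2}).
\item[(C4)] Every nonabelian finite simple group other than $U_3(3)$ is generated by three involutions \cite{msw}.
\end{itemize}
We use (C2) and (C3) exactly as in \cite{kls}. We have not computed the constant $c$ in either theorem.

\section{Crowns and character degrees}

Throughout the paper $G$ is a finite group, $b=b(G)$ and $d=d(G)$. The constants implied by $O$ and $\ll$ are absolute, while those implied by $O_b$ may depend on $b$.

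Let $M$ be a maximal subgroup of $G$, with core $M_G$. We say that $M$ has \emph{type} $V$ if the socle of $G/M_G$ is abelian and $G$-isomorphic to the irreducible module $V$. In this case the socle is $C_G(V)/M_G$. If the socle is nonabelian, we call $M$ \emph{non-affine}; then $\fit(G)\leq M$. Let $\cV$ be the set of the types that occur, up to isomorphism. For $V\in\cV$ put
$$H_V=G/C_G(V),\qquad q_V=|\End_G(V)|,\qquad |V|=q_V^{n_V}.$$
Since $\fit(G)$ centralizes every chief factor, $|H_V|\leq b^4$ by (C1).

Define $\delta_V$ by $|\Hom_G(C_G(V),V)|=q_V^{\delta_V}$, and let $R_V$ be the intersection of the kernels of these homomorphisms. Then
$$C_G(V)/R_V\cong_G V^{\delta_V}.$$
This is the variant of the $V$-crown that we shall use. If $M$ has type $V$, then $R_V\leq M_G$, so $\delta_V\geq1$. The Jordan--H\"older theorem gives
\begin{equation}\label{jh}
\prod_{V\in\cV}|V|^{\delta_V}\leq|G|.
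\end{equation}
Let $m_V$ be the number of conjugacy classes of maximal subgroups of type $V$.

\begin{lemma}\label{count}
For $V\in\cV$ the following hold.
\begin{enumerate}
\item $m_V\leq|V|^d$, and $m_V\leq|V|^{d-1}/(q_V-1)$ if $H_V\neq1$.
\item $m_V\leq|V|^{\delta_V+4\log_2b}$.
\item If $\h(H_V,V)=0$, then $m_V\leq|V|^{\delta_V}/(|V|-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M$ has type $V$, the action of $G$ on the cosets of $M$ is equivalent to an action $v\mapsto v^g+\zeta(g)$ on $V$, where $\zeta$ is a derivation which is not inner. Adding an inner derivation to $\zeta$, or multiplying it by a nonzero element of $\End_G(V)$, gives an equivalent action. Hence $m_V\leq(|\h(G,V)|-1)/(q_V-1)$. A derivation is determined by its values on generators, and there are $|V|$ inner derivations when $H_V\neq1$. This proves (1). The inflation-restriction sequence gives $|\h(G,V)|\leq q_V^{\delta_V}|\h(H_V,V)|$. Now (2) follows from $d(H_V)\leq4\log_2b$, and under the hypothesis of (3) we get $m_V\leq1+q_V+\dots+q_V^{\delta_V-1}\leq|V|^{\delta_V}/(|V|-1)$.
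\end{proof}

For $g\in G$, or $g\in H_V$, set
$$\nu_V(g)=\frac{\log|C_V(g)|}{\log|V|},\qquad \phi_V(g)=\frac{|C_V(g)|-1}{|V|-1}.$$
Let $\rho_V$ be the average of $\nu_V$ over the group. Clearly $\rho_V\geq1/|H_V|$. Since $g$ fixes $|V:[V,g]|=|C_V(g)|$ elements of $\irr(V)$, the number $\phi_V(g)$ is also the proportion of the nontrivial characters of $V$ fixed by $g$. We call $V$ \emph{semiregular} if $C_V(h)=0$ whenever $1\neq h\in H_V$.

\begin{lemma}\label{rate}
Every orbit of $G$ on $\irr(V)$ has length at most $b$, and
$$\rho_V\geq\frac1{|G|}\sum_{g\in G}\phi_V(g)\geq\frac1{\min\{b,|V|-1\}}.$$
If $\rho_V=1/b$, then $V$ is semiregular and $|H_V|=b$.
\end{lemma}

\begin{proof}
The module $V$ is an abelian normal subgroup of a quotient of $G$, so the first claim follows from Clifford's theorem. The average of $\phi_V$ is the reciprocal of the mean length of the orbits on the nontrivial characters of $V$, which gives the second inequality. By concavity of the logarithm, $\nu_V(g)\geq\phi_V(g)$, with equality only if $C_V(g)$ is $0$ or $V$. The remaining assertions follow.
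\end{proof}

\begin{lemma}\label{modules}
Let $K$ be a normal subgroup of $G$ and let $p$ be a prime. Then $\sum n_V^2\leq|G:K|$, the sum being over the $V\in\cV$ of characteristic $p$ which are centralized by $K$. Moreover,
$$\sum_{V\in\cV}|V|^{-x}\leq b^42^{2-x}\quad\text{for }x\geq2,$$
and there are at most $b^8$ distinct functions $\nu_V$ on $G$.
\end{lemma}

\begin{proof}
The first claim is Wedderburn's theorem for $\F_p[G/K]$ modulo its radical. Taking $K=\fit(G)$, we find at most $b^4$ members of $\cV$ in each characteristic, and the displayed inequality follows. Fewer than $b^4$ primes divide $|G:\fit(G)|$. For any other characteristic, an absolutely irreducible constituent of $V$ lifts to an irreducible complex representation of $G/\fit(G)$, and $\nu_V(g)$ is the proportion of the eigenvalues of $g$ in that representation which equal $1$. So all these characteristics together contribute at most $b^4$ functions.
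\end{proof}

The next lemma allows us to treat many crowns at once. An empty intersection of subgroups is understood to be $G$.

\begin{lemma}\label{kernel}
Let $\cS\subseteq\cV$. Assume that $H_V$ has a regular orbit on $\irr(V)$ for every $V\in\cS$, and that $|V||H_V|>|H_W|$ for all $V,W\in\cS$. Put $K=\bigcap_{V\in\cS}C_G(V)$. Then $KR_V=C_G(V)$ for all $V\in\cS$, the group $K$ has a quotient $G$-isomorphic to $\prod_{V\in\cS}V^{\delta_V}$, and $|G:K|\leq b$.
\end{lemma}

\begin{proof}
If $KR_V\neq C_G(V)$, then $V$ is isomorphic to a chief factor of $G/K$. As $G/K$ is a subdirect product of the groups $H_W$, we have $V\cong_GX/Y$ for some chief factor $X/Y$ and some $W\in\cS$ with $C_G(W)\leq Y$. But $X\leq C_G(V)$, so $|H_W|\geq|V||H_V|$, a contradiction.

Hence the image of $K$ in $\prod_{V\in\cS}C_G(V)/R_V$ is a submodule which projects onto every factor. The factors are homogeneous of distinct types, so the image is the whole product. This product has a linear character whose stabilizer in $G$ is $K$: take a character in a regular $H_V$-orbit on one copy of each $V$, and the trivial character on the other copies. Clifford's theorem gives $|G:K|\leq b$.
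\end{proof}

\section{Waiting times for maximal subgroups}

Let $g_1,g_2,\dots$ be independent uniform elements of $G$. A maximal subgroup $M$ \emph{survives} at time $k\geq0$ if each of $g_1,\dots,g_k$ has a conjugate in $M$. The \emph{waiting time} of a family of maximal subgroups is the least $k$ at which none of its members survives. If $T$ is the waiting time of all the maximal subgroups, then $C(G)=\E T$ and $P_I(G,k)=P(T\leq k)$. We write $T_V$ for the waiting time of the subgroups of type $V$, and
$$S_{V,k}=\nu_V(g_1)+\dots+\nu_V(g_k).$$
We shall use Wald's identity: if $\tau$ is a stopping time and $f\geq0$ is a function on $G$, then $\E\sum_{i\leq\tau}f(g_i)=\E\tau\cdot\E f(g_1)$.

The following lemma replaces the linear algebra of \cite[Section 3]{luc}.

\begin{lemma}\label{mart}
For every real $s$, the probability that there is a $k<T_V$ with $S_{V,k}\geq s$ is at most $m_V|V|^{-s}$. Moreover $\E T_V\leq(\log_{|V|}m_V+3)/\rho_V$.
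\end{lemma}

\begin{proof}
Let $M$ have type $V$ and let $\pi$ be the permutation character of $G$ on the cosets of $M$. The products $Z_k=\pi(g_1)\cdots\pi(g_k)$ form a nonnegative martingale of mean $1$. The action is affine, so $\pi(g)=|C_V(g)|$ whenever $\pi(g)\neq0$. Thus $Z_k=|V|^{S_{V,k}}$ as long as $M$ survives. The maximal inequality gives $P(\sup_kZ_k\geq|V|^s)\leq|V|^{-s}$. Summing over the classes of subgroups of type $V$ proves the first claim. Then Wald's identity gives
$$\rho_V\,\E T_V=\E S_{V,T_V}\leq1+\int_0^\infty\min\{1,m_V|V|^{-s}\}\,ds\leq\log_{|V|}m_V+3.\qedhere$$
\end{proof}

Let $T_{\rm na}$ be the waiting time of the non-affine maximal subgroups. These all contain $\fit(G)$. By (C1), (C2), (C3) and a union bound, there are absolute constants $c_1,c_2>0$ such that
\begin{equation}\label{nonaffine}
P(T_{\rm na}>k)\leq c_1b^6e^{-c_2k/\log(b+1)}.
\end{equation}
Once a subset $\cS$ of $\cV$ has been chosen, we write $T_1$ for the waiting time of the maximal subgroups with type in $\cS$, and $T_0$ for the waiting time of all the others. Thus $T=\max\{T_0,T_1\}$.

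\begin{lemma}\label{tail}
Assume that $m_V\leq|V|^r$ and $P(S_{V,k}<s)\leq\epsilon$ for all $V\in\cV\setminus\cS$, where $\epsilon\geq0$. Then
$$P(T_0>k)\leq b^8\epsilon+b^42^{r+2-s}+c_1b^6e^{-c_2k/\log(b+1)}.$$
\end{lemma}

\begin{proof}
We may assume that $s\geq r+2$. The event $S_{V,k}<s$ depends on $V$ only through the function $\nu_V$. By Lemma \ref{modules}, it occurs for some $V\notin\cS$ with probability at most $b^8\epsilon$. By Lemmas \ref{mart} and \ref{modules}, the probability that $T_V>k$ and $S_{V,k}\geq s$ for some $V\notin\cS$ is at most $\sum_V|V|^{r-s}\leq b^42^{r+2-s}$. Now add (\ref{nonaffine}).
\end{proof}

Given a normal subgroup $K$ of $G$, let $\tau_1<\tau_2<\cdots$ be the indices $i$ with $g_i\in K$, and let $\tau_0=0$. Suppose that $N$ is the least $j\geq j_0$ for which $\tau_j$ is at least a given waiting time. Then $\tau_N$ is a stopping time, and Wald's identity for the indicator function of $K$ gives
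\begin{equation}\label{wald}
\E\tau_N=|G:K|\,\E N=|G:K|\Big(j_0+\sum_{j\geq j_0}P(N>j)\Big).
\end{equation}

\begin{lemma}\label{hits}
Assume that $KR_V=C_G(V)$, and let $a=|C_G(V):K|$. Then
$$P(T_V>\tau_j)\leq m_V\big(a(|V|-1)+1\big)^{-j}.$$
\end{lemma}

\begin{proof}
Let $M$ have type $V$. The elements of $D=C_G(V)\setminus M_G$ act on the cosets of $M$ as nontrivial translations, so they have no conjugate in $M$. If $M$ survives at time $\tau_j$, then the first $j$ terms of our sequence which lie in $D\cup(K\cap M_G)$ all lie in $K\cap M_G$. Since $KM_G=C_G(V)$, we have $|K\cap M_G|=|K|/|V|$, while $|D|=a|K|(1-1/|V|)$. So this event has probability $(a(|V|-1)+1)^{-j}$.
\end{proof}

\section{Regular orbits and first cohomology groups}

We need an inequality for subspaces of an irreducible module. Its proof is the standard supermodularity argument which underlies Harder--Narasimhan filtrations.

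\begin{lemma}\label{meet}
Let a finite group $H$ act irreducibly on a vector space $V$ of dimension $m$. For all subspaces $U$ and $W$,
$$\frac1{|H|}\sum_{h\in H}\dim(U\cap W^h)\leq\frac{\dim U\dim W}{m}.$$
\end{lemma}

\begin{proof}
Fix $W$, and let $\psi(U)$ be the left side minus the right side. The function $\psi$ is $H$-invariant, and $\psi(U+U')+\psi(U\cap U')\geq\psi(U)+\psi(U')$. So the subspaces on which $\psi$ attains its maximum are closed under sums, and the largest of them is $H$-invariant. It is therefore $0$ or $V$, and $\psi$ vanishes on both.
\end{proof}

For the rest of this section and the next one, we assume that $b$ is larger than a suitable absolute constant, and we put
$$A=(\log b)^3.$$
We call $V\in\cV$ \emph{slow} if $\rho_V\leq A/b$. By Lemma \ref{rate} and the inequality $\rho_V\geq1/|H_V|$, a slow module satisfies
\begin{equation}\label{big}
|V|>b/A\qquad\text{and}\qquad|H_V|\geq b/A.
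\end{equation}

\begin{prop}\label{slow}
Let $V$ be slow and let $H=H_V$. Then:
\begin{enumerate}
\item $H$ has a regular orbit on $\irr(V)$, and so $|H|\leq\min\{b,|V|-1\}$;
\item $\h(H,V)=0$;
\item either $V$ is semiregular or $|V|\geq b^{3/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\nu=\nu_V$, $\phi=\phi_V$ and $|V|=p^m$ with $p$ prime. Dimensions are taken over $\F_p$. Put $\Sigma=\sum_{h\in H}\nu(h)=\rho_V|H|$.

(1) Consider the normal subset
$$X=\{h\in H\mid h\neq1,\ |V:C_V(h)|\leq4A\}.$$
The function $(x-1)/\log x$ is increasing for $x>1$, and $|V|\geq(4A)^2$ by (\ref{big}). Hence
\begin{equation}\label{ratio}
\phi(h)\leq\frac{\nu(h)}{4A}\cdot\frac{\log|V|}{\log(|V|/4A)}\leq\frac{\nu(h)}{2A}\qquad\text{for }h\notin X\cup\{1\}.
\end{equation}
On the other hand, Lemma \ref{rate} gives $\sum_h\phi(h)\geq|H|/b\geq\Sigma/A$. So $\Sigma/A\leq|X|+1+\Sigma/(2A)$, that is,
\begin{equation}\label{sigma}
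\Sigma\leq2A(|X|+1).
\end{equation}

We claim that $X$ is empty. Suppose not, and put $t=\log_p(4A)$. By (\ref{big}),
$$\frac mt=\frac{\log|V|}{\log(4A)}\gg\frac{\log b}{\log\log b},\qquad\frac{t^2}m\ll\frac{(\log\log b)^2}{\log b}.$$
Choose $x_1,\dots,x_5$ uniformly and independently in $X$. Let $U_i$ be the annihilator of $C_V(x_i)$ in the dual module, so that $\dim U_i\leq t$. Call the tuple \emph{good} if the sum $U_1+\dots+U_5$ is direct. By Lemma \ref{meet}, applied to each conjugacy class in $X$, the subspace $U_i$ meets $U_1+\dots+U_{i-1}$ nontrivially with probability at most $(i-1)t^2/m$. So there are at least $|X|^5/2$ good tuples.

Let $x=x_1\cdots x_5$ be the product of a good tuple. Then $\dim[V,x]\leq5t$, so $\nu(x)\geq1/2$. We show by downward induction on $i$ that $[V,x_i]\leq[V,x]$. Since the tuple is good, $V=C_V(x_i)+\bigcap_{j\neq i}C_V(x_j)$. So each $w\in[V,x_i]$ equals $v^{x_i}-v$ for some $v$ fixed by all the $x_j$ with $j\neq i$. Then
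$$v^x-v=w^{x_{i+1}\cdots x_5}\in w+\sum_{j>i}[V,x_j],$$
and $w\in[V,x]$, as required.

Now fix such a product $x$. By Lemma \ref{meet}, the proportion of the $y\in X$ with $[V,y]\leq[V,x]$ is at most $5t/m$. As $x_5$ is determined by $x,x_1,\dots,x_4$, at most $(5t|X|/m)^4$ good tuples have product $x$. So there are at least $\frac12|X|(m/5t)^4$ distinct products, and each contributes at least $1/2$ to $\Sigma$. Since $\Sigma\leq4A|X|$ by (\ref{sigma}), we get $(m/5t)^4\leq16(\log b)^3$. This is false for large $b$, and the claim is proved.

By (\ref{ratio}) and (\ref{sigma}), we now have $\sum_{h\neq1}\phi(h)\leq(\Sigma-1)/(2A)<1$. So some nontrivial character of $V$ has trivial stabilizer in $H$. With Lemma \ref{rate}, this proves (1). It also shows that $\Sigma=\rho_V|H|\leq A$.

(2) We first count the involutions of $H$. At most $4A$ of them have $\nu\geq1/4$. An involution with $\nu<1/4$ can exist only if $p$ is odd, and it acts as $-1$ on a subspace of dimension greater than $3m/4$. The product of two such involutions has $\nu>1/2$, and $H$ has at most $2A$ elements with $\nu>1/2$. Hence $H$ has at most $6A$ involutions.

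Assume that $\h(H,V)\neq0$. A nontrivial normal $p'$-subgroup $Q$ of $H$ would satisfy $C_V(Q)=0$ and $\h(Q,V)=0$, which contradicts the inflation-restriction sequence. Also $O_p(H)=1$. So the socle of $H$ is a product of $u\geq1$ nonabelian simple groups, and its centralizer is trivial. The socle contains at least $2^u-1$ involutions, so $u\ll\log A$, and by (C4) it is generated by $O(u)$ involutions. An element of $H$ is determined by the way in which it conjugates these generators. Thus $|H|\leq(6A)^{O(\log A)}$, against (\ref{big}).

(3) Assume that $|V|<b^{3/2}$ and that some $y\neq1$ fixes a nonzero vector. The number of elements of $H$ fixing a nonzero vector is at most $m\Sigma\leq Y$, where $Y=2A\log_2b$. So $|H:C_H(y)|\leq Y$, and the stabilizer of each nonzero vector has order at most $Y$. Hence all the orbits of $C_H(y)$ on nonzero vectors have length at least $|H|/Y^2$. Both $C_V(y)$ and $[V,y]$ are nonzero and invariant under $C_H(y)$. Therefore
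$$|V|=|C_V(y)|\,|[V,y]|\geq\frac{b^2}{A^2Y^4}>b^{3/2},$$
a contradiction.
\end{proof}

\section{Auxiliary results}\label{aux}

We keep the assumption that $b$ is large, and we let $\cS$ be the set of the slow modules. Put
$$K=\bigcap_{V\in\cS}C_G(V),\qquad\beta=|G:K|.$$
For $V,W\in\cS$ we have $|V||H_V|>(b/A)^2>b\geq|H_W|$, so Lemma \ref{kernel} applies. In particular $\beta\leq b$. Moreover $\beta\geq b/A$ if $\cS$ is not empty.

\begin{lemma}\label{fast}
Assume that $m_V\leq|V|^r$ for all $V\notin\cS$, where $r\geq0$, and put $k_0=\lceil8b(r+10\log b)/A\rceil$. Then $P(T_0>k_0)\leq1/b$ and $\E(T_0-k_0)^+\leq1$.
\end{lemma}

\begin{proof}
Let $V\notin\cS$. Since $e^{-x}\leq1-(1-1/e)x$ on $[0,1]$, Markov's inequality gives $P(S_{V,k}<s)\leq\exp(s-(1-1/e)Ak/b)$. For $s=Ak/(2b)$ this is at most $e^{-Ak/(8b)}$. As $b$ is large, Lemma \ref{tail} yields $P(T_0>k)\leq b^92^re^{-Ak/(8b)}$. This is at most $1/b$ for $k=k_0$, and its sum over $k\geq k_0$ is at most $(1+8b/A)/b\leq1$.
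\end{proof}

The error term of Theorem \ref{rank} comes from the next estimate.

\begin{lemma}\label{extra}
Let $N$ be the least $j\geq d$ with $\tau_j\geq T_1$, where the $\tau_j$ refer to $K$. Then $\E N-d\ll1/\log^2b$.
\end{lemma}

\begin{proof}
Note that $d\geq2$, since $G$ is nonabelian. For $V\in\cS$ let $a_V=|C_G(V):K|$ and $w_V=a_V(|V|-1)+1$. Then $w_V\geq|V|$ and $w_V\geq a_V|V|/2$. By Lemmas \ref{hits} and \ref{count}(1),
\begin{equation}\label{xi}
\E N-d\leq\sum_{V\in\cS}\sum_{j\geq d}\frac{|V|^{d-1}}{(q_V-1)w_V^j}\leq16\sum_{V\in\cS}\frac1{q_V|V|a_V^2}.
\end{equation}
By Lemma \ref{modules}, at most $\beta/n^2$ members of $\cS$ have $(q_V,n_V)=(q,n)$. So the modules with $|V|\geq b^{3/2}$ contribute to the last sum at most
$$\sum_{n\geq1}\frac\beta{n^2}\sum_{q:\ q^n\geq b^{3/2}}q^{-n-1}\leq\sum_{n\geq1}\frac{2\beta}{n^2b^{3/2}}\ll b^{-1/2}.$$

The other slow modules are semiregular, by Proposition \ref{slow}(3). Fix a pair $(q,n)$ which occurs for one of them, and write $(q^n-1)/\beta=u/v$ in lowest terms. If $V$ is semiregular with these parameters, then $|H_V|=\beta/a_V$ divides $q^n-1$, so $v$ divides $a_V$. Also $n\log q\geq\frac12\log b$ by (\ref{big}). So the pair $(q,n)$ contributes at most
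$$\frac\beta{n^2q^{n+1}v^2}\leq\frac1{n^2q\,uv}\leq\frac{4\log^2q}{q\,uv\log^2b}\ll\frac1{\log^2b}\cdot\frac1{q^{5/6}uv}.$$
By the inequality of the arithmetic and geometric means,
$$\frac1{q^{5/6}uv}\leq\frac1{q^{1/3}(uv)^{3/2}}+\frac1{q^{4/3}(uv)^{1/2}}.$$
It suffices to show that each term on the right has a bounded sum over the pairs $(q,n)$. For the first term, $u$ and $v$ determine $q^n$, so $q$ runs over powers of a single prime and determines $n$. The sum is thus $\ll\sum_{u,v\geq1}(uv)^{-3/2}\ll1$. For the second term, fix $q$. The ratio $u/v$ at least doubles when $n$ increases by one, and $uv\geq\max\{u/v,v/u\}$. So $\sum_n(uv)^{-1/2}\ll1$, and the sum is $\ll\sum_qq^{-4/3}\ll1$.
\end{proof}

The last two lemmas of this section bound $T_1$ in terms of the orders of the crowns.

\begin{lemma}\label{same}
Let $\cC$ be a nonempty set of slow modules with a common centralizer, of index $h$ in $G$. Let the $\tau_j$ refer to this centralizer, and let $N$ be the least $j\geq\max_{V\in\cC}\delta_V$ such that $\tau_j\geq T_V$ for all $V\in\cC$. Then
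$$\E\tau_N\leq h\max_{V\in\cC}\delta_V+(1+1/h)|\cC|.$$
\end{lemma}

\begin{proof}
By Proposition \ref{slow}, each $V\in\cC$ has $\h(H_V,V)=0$ and $|V|-1\geq h$. So Lemmas \ref{hits} and \ref{count}(3) give
$$\sum_{j\geq\delta_V}P(T_V>\tau_j)\leq\frac{|V|}{(|V|-1)^2}\leq\frac{h+1}{h^2}.$$
Now apply (\ref{wald}).
\end{proof}

Put $L=\sum_{V\in\cS}\delta_V\log|V|$, and let $\kappa(x)=x/\log(x+1)$. The function $\kappa$ is increasing for $x>0$.

\begin{lemma}\label{budget}
Assume that $\cS$ is not empty. Then $\E T_1\leq\kappa(\beta)L+2$. Unless $\cS$ consists of a single module of order $\beta+1$, we have $\E T_1\leq\kappa(\beta)(L-1/3)$.
\end{lemma}

\begin{proof}
Partition $\cS$ according to the centralizers. Then $\E T_1$ is at most the sum, over the parts, of the bounds in Lemma \ref{same}. For a part $\cC$, let $h$ be the index of its centralizer, and put $\Delta=\sum_{V\in\cC}\delta_V$ and $L_\cC=\sum_{V\in\cC}\delta_V\log|V|$. Since $\max_{V\in\cC}\delta_V\leq\Delta-|\cC|+1$, the part contributes at most
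\begin{equation}\label{part}
h\Delta+2-(h-2)(|\cC|-1).
\end{equation}
If the centralizer is not $K$, then $h\leq\beta/2$ and (\ref{part}) is at most $2\beta\Delta/3$. On the other hand $\kappa(\beta)L_\cC\geq3\beta\Delta/4$ by (\ref{big}). So such a part contributes at most $\kappa(\beta)L_\cC-\beta/12$.

At most one part has centralizer $K$. For this part $h=\beta$ and $|V|\geq\beta+1$ for all $V\in\cC$, so (\ref{part}) is at most $\kappa(\beta)L_\cC+2$. If $|\cC|\geq2$, we save a further $\beta-2$. If some $V\in\cC$ has $|V|\neq\beta+1$, then $|V|\geq2\beta+1$ by Proposition \ref{slow}(3), and we save $\kappa(\beta)\log\frac{2\beta+1}{\beta+1}$. Since $\beta$ is large, each of the three savings exceeds $2+\kappa(\beta)/3$.
\end{proof}

\section{Proof of Theorem \ref{rank}}

We may assume that $G\neq1$. If $N\geq d$ and $\tau_N\geq T_1$, then for every integer $k\geq0$
\begin{equation}\label{max}
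T\leq\tau_N+(T_0-k)^++k\cdot\mathbf 1_{\{\tau_d\leq k\}}.
\end{equation}

\medskip

a) \emph{$b$ is large.} We use the notation of Section \ref{aux}, with $N$ as in Lemma \ref{extra}. By Lemma \ref{count}(1), Lemma \ref{fast} applies with $r=d$, and then $k_0\ll db/\log^2b$. By (\ref{wald}) and (\ref{max}),
$$C(G)\leq d\beta+O(b/\log^2b)+k_0P(\tau_d\leq k_0).$$
If $\beta\leq b/2$, then $d\beta+k_0\leq db$. If $\beta>b/2$, then
$$P(\tau_d\leq k_0)\leq\binom{k_0}d\beta^{-d}\leq\left(\frac{2ek_0}{db}\right)^d\leq2^{-d},$$
so $k_0P(\tau_d\leq k_0)\ll b/\log^2b$. In both cases the bound on $C(G)$ follows.

If $k\geq k_0$, then
$$P_I(G,k)\geq P(\tau_d\leq k)-P(N>d)-P(T_0>k_0).$$
Here $P(\tau_d\leq k)=P(B(k,1/\beta)\geq d)\geq P(B(k,1/b)\geq d)$, and the other two terms are $O(1/\log^2b)$ by Lemmas \ref{extra} and \ref{fast}. If $k<k_0$, then Markov's inequality gives $P(B(k,1/b)\geq d)\leq k_0/(db)\ll1/\log^2b$. This proves the bound on $P_I(G,k)$.

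\medskip

b) \emph{$b$ is bounded.} The bound on $P_I(G,k)$ is trivial for a suitable $c$, and it suffices to show that $C(G)\leq db+O_b(1)$. This time we take
$$\cS=\{V\in\cV\mid\rho_V=1/b\}.$$
Each $\rho_V$ is a rational number with denominator at most $n_V|H_V|\leq b^8$. So Lemma \ref{rate} gives $\rho_V\geq1/b+2\eta$ for $V\notin\cS$, where $\eta=b^{-9}/2$. Put $\theta=1/b+\eta$ and $k_1=\lfloor d/\theta\rfloor$. By Hoeffding's inequality, $P(S_{V,k}<\theta k)\leq e^{-2\eta^2k}$ for $V\notin\cS$. Apply Lemma \ref{tail} with $r=d$ and $s=\theta k$, and sum over $k\geq k_1$. We obtain $\E(T_0-k_1)^+=O_b(1)$. If $\cS$ is empty, we are done, because $k_1\leq db$.

Otherwise, by Lemma \ref{rate}, every $V\in\cS$ is semiregular with $|H_V|=b$. So Lemma \ref{kernel} applies, and it shows that all the members of $\cS$ have the same centralizer $K$, of index $b$. Let $N$ be the least $j\geq d+2$ with $\tau_j\geq T_1$. By Lemmas \ref{hits}, \ref{count}(1) and \ref{modules}, we have $P(N>j)\leq b^42^{d+2-j}$ for $j\geq d+2$. Hence $\E\tau_N\leq db+O_b(1)$. Finally $d\geq\theta k_1$, so Hoeffding's inequality gives
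$$k_1P(\tau_d\leq k_1)=k_1P\big(B(k_1,1/b)\geq d\big)\leq k_1e^{-2\eta^2k_1}=O_b(1).$$
The conclusion follows from (\ref{max}) with $k=k_1$. \qed

\section{Proof of Theorem \ref{order}}

Put $f=b\log_{b+1}(|G|/b)=\kappa(b)\log(|G|/b)$.

\medskip

a) \emph{$b$ is bounded.} It suffices to show that $C(G)\leq\kappa(b)\log|G|+O_b(1)$. By Lemmas \ref{mart}, \ref{rate} and \ref{count}(2),
$$\E T_V\leq\min\{b,|V|-1\}\,(\delta_V+4\log_2b+3).$$
Since $\min\{b,|V|-1\}\leq\kappa(b)\log|V|$, we get $\E T_V\leq\kappa(b)\delta_V\log|V|+O_b(1)$. The error term can be omitted when $\log|V|\geq(4\log_2b+4)\log(b+1)$, and by Lemma \ref{modules} this holds for all but $O_b(1)$ modules. Now $C(G)\leq\E T_{\rm na}+\sum_V\E T_V$, and the claim follows from (\ref{jh}) and (\ref{nonaffine}).

\medskip

From now on $b$ is large. We use the notation of Section \ref{aux}, and $o(1)$ refers to $b\to\infty$. By Lemma \ref{kernel},
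$$|G|=\beta R\prod_{V\in\cS}|V|^{\delta_V}$$
for some positive integer $R$. If $V\notin\cS$, then $|V|^{\delta_V}\leq\beta R$ by (\ref{jh}). By Lemma \ref{count}(2), we may therefore apply Lemma \ref{fast} with $r=\log_2(Rb^5)$. This gives
\begin{equation}\label{t0}
\E T_0\ll\frac{b\log(Rb)}{\log^3b}.
\end{equation}

\medskip

b) \emph{$\beta\leq b/2$.} Since $|G|\geq b^2$, we have $f\geq\frac12\kappa(b)\log|G|$, so $\E T_0=o(f)$. If $\cS$ is empty, then $T_1=0$. Otherwise $\beta\geq b/A$, so
$$L\leq\log(|G|/b)+\log A=(1+o(1))\log(|G|/b).$$
Also $\kappa(\beta)\leq(1/2+o(1))\kappa(b)$, and Lemma \ref{budget} gives $\E T_1\leq(1/2+o(1))f$. Hence $C(G)\leq\E T_0+\E T_1<f$.

\medskip

c) \emph{$\beta>b/2$ and $R\geq2$.} Here $\cS$ is not empty, so $L\geq4$. On the interval $[b/2,b]$ we have $x\kappa'(x)\geq\kappa(b)/4$. Integrating, we find that $(\kappa(b)-\kappa(\beta))L\geq\kappa(b)\log(b/\beta)$. Since $f=\kappa(b)(L+\log R-\log(b/\beta))$, Lemma \ref{budget} gives
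$$\E T_1\leq\kappa(\beta)L+2\leq f-\kappa(b)\log R+2.$$
By (\ref{t0}), $\E T_0+2\ll b\log R/\log^2b=o(\kappa(b)\log R)$. Again $C(G)<f$.

\medskip

d) \emph{$\beta>b/2$ and $R=1$.} Now $K\cong\prod_{V\in\cS}V^{\delta_V}$ is abelian, so $b\leq|G:K|$. Thus $\beta=b$ and $f=\kappa(b)L$. By (\ref{t0}), $\E T_0=o(\kappa(b))$. So Lemma \ref{budget} gives $C(G)<f$, unless $\cS=\{V\}$ with $|V|=b+1$.

In this last case, write $\delta=\delta_V$. By the Schur--Zassenhaus theorem, $G\cong V^\delta\rtimes H$ with $H\cong H_V$ of order $b$. By Proposition \ref{slow}(3), $H$ permutes the nonzero vectors of $V$ regularly. This proves the second assertion of the theorem. It remains to bound $C(G)$ for these groups, for which $f=b\delta$.

By a theorem of Zassenhaus \cite{zas}, all but seven finite sharply $2$-transitive groups are one-dimensional affine semilinear groups. As $b$ is large, $H\leq\Gamma\mathrm L(1,b+1)$. So $H$ is metacyclic, with a cyclic normal subgroup of index at most $\log_2(b+1)$. Thus $d(H)\leq2$ and $b(H)\leq\log_2(b+1)$, and Theorem \ref{rank} gives $C(H)\ll\log b$.

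Let $T'$ be the waiting time of the maximal subgroups containing $K$, so that $\E T'=C(H)$. All the other maximal subgroups have type $V$. With $N$ as in Lemma \ref{same} for $\cC=\{V\}$, we have
$$T\leq\max\{\tau_N,T'\}\leq\tau_N+(T'-\tau_1)^+.$$
By Wald's identity, the expected number of $i\leq T'$ with $g_i\in K$ is $C(H)/b$. So $P(\tau_1<T')\leq C(H)/b$. The event $\tau_1<T'$ is determined at time $\tau_1$, and the elements drawn afterwards form a new independent uniform sequence. Hence $\E(T'-\tau_1)^+\leq P(\tau_1<T')\,C(H)$. By Lemma \ref{same},
$$C(G)\leq b\delta+1+\frac1b+\frac{C(H)^2}b=f+1+O\left(\frac{\log^2b}b\right).$$
This completes the proof. \qed

\section{Proof of Theorem \ref{sharp}}

Let $H$ act on pairwise nonisomorphic finite irreducible modules $V_1,\dots,V_J$, in such a way that no nontrivial element of $H$ fixes a nonzero vector. Put $q_i=|\End_H(V_i)|$ and $|V_i|=q_i^{n_i}$. Let $K=\prod_iV_i^{\delta_i}$, with all $\delta_i\geq1$, and let $G=K\rtimes H$. Then $b=b(G)=|H|$, and every element of $G\setminus K$ has a conjugate in $H$.

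Let $N$ be the least $j$ such that $g_{\tau_1},\dots,g_{\tau_j}$ generate $K$ as a module. Before time $\tau_N$, all the elements drawn have conjugates in $UH$ for a single proper submodule $U$ of $K$. So $T\geq\tau_N$, and Wald's identity gives $C(G)\geq b\,\E N$.

For the groups in (1), we have $\E N=\sum_{i=1}^\delta(1-q^{-i})^{-1}\geq\delta+1/(q-1)$. Hence $C(G)\geq b\delta+1$, as required.

Now assume that $H\neq1$ is $2$-generated, fix $d\geq2$, and take $\delta_i=n_i(d-1)$. The orders of $H$ and $V_i$ are coprime, so $\h(H,V_i)=0$. By \cite[Proposition 5 and the discussion following it]{luc}, a generating $e$-tuple of $H$ lifts to a generating tuple of $V_i^{\delta_i}\rtimes H$ if and only if $\delta_i\leq n_i(e-1)$. As the $V_i$ are pairwise nonisomorphic, such lifts combine to generate $G$. Hence $d(G)=d$.

The probability that $j$ random elements generate the module $V_i^{\delta_i}$ is the probability that a random $n_ij\times\delta_i$ matrix over $\F_{q_i}$ has independent columns. This is zero for $j<d-1$. For $j\geq d-1$, considering the last column shows that it is at most $1-q_i^{\delta_i-1-n_ij}$. These events are independent for different $i$. Since $\E N\geq d-1+P(N>d-1)+P(N>d)$, we obtain
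\begin{equation}\label{lower}
\frac{C(G)}b\geq d+1-\prod_{i=1}^J\left(1-\frac1{q_i}\right)-\prod_{i=1}^J\left(1-\frac1{q_i|V_i|}\right).
\end{equation}

To prove (2), let $H$ be cyclic of order $b$, acting faithfully on $V_i=\F_{p_i}$, where $p_1,p_2,\dots$ are the primes congruent to $1$ modulo $b$. By Dirichlet's theorem the first product in (\ref{lower}) tends to zero as $J\to\infty$, while the second is at most $1-p_1^{-2}$. So $C(G)>db$ for large $J$.

To prove (3), we use the multiplicative groups of certain Dickson near-fields. Let $n\geq9$ be a power of $3$, and let $b=4^n-1$. Then $b=3nu$ with $u$ prime to $3$. In $V=\F_{4^n}$ choose $\omega$ of order $u$ and $\zeta$ of order $3n$, and consider the maps
$$x:v\mapsto\omega v,\qquad y:v\mapsto\zeta v^4.$$
The map $y^n$ is multiplication by $\zeta^{nu}$, which has order $3$. So $H=\langle x\rangle\rtimes\langle y\rangle$ has order $b$. Its elements of prime order are multiplications by elements of the field, so no nontrivial element of $H$ fixes a nonzero vector. Therefore $H$ is transitive on the nonzero vectors, and $V$ is irreducible. Since $u>2^n$, the element $\omega$ generates the field. So $\End_H(V)$ consists of the multiplications commuting with $y$, that is, $\End_H(V)=\F_4$.

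For each $j$ prime to $u$, twist $V$ by the automorphism of $H$ which sends $x$ to $x^j$ and fixes $y$. On the twisted module, $x$ has eigenvalues $\omega^{j2^i}$ with $0\leq i<2n$. So we obtain $J$ pairwise nonisomorphic modules, all with $q_i=4$ and $n_i=n$, where $\varphi(u)/(2n)\leq J\leq b$.

We claim that $\varphi(u)\gg u$. If a prime $p$ divides $u$, then the order of $4$ modulo $p$ is $3^i$ for some $i\geq1$. For a given $i$, these primes are congruent to $1$ modulo $3^i$, and there are at most $2\cdot3^i$ of them because they divide $4^{3^i}-1$. Hence $\sum_{p\mid u}1/p\ll\sum_{i\geq1}i3^{-i}\ll1$, which proves the claim.

Thus $J\gg b/n^2$, and for large $n$ the inequality (\ref{lower}) gives
$$\frac{C(G)}b-d\geq1-\left(1-4^{-n-1}\right)^J-\left(\frac34\right)^J\gg\frac1{n^2}\gg\frac1{\log^2b}.$$
This proves (3). \qed

\end{document}
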